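\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[Nodal solutions of Hamiltonian systems]{Symmetry breaking of least energy nodal solutions for Hamiltonian elliptic systems in balls and annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Hamiltonian elliptic system
\[
\begin{cases}
-\Delta u=|x|^\beta|v|^{q-1}v,\quad -\Delta v=|x|^\alpha|u|^{p-1}u&\text{in }\Omega,\\
u=v=0&\text{on }\partial\Omega,
\end{cases}
\]
where $\Omega\subset\R^N$, $N\ge2$, is a ball or an annulus centered at the origin. We prove that least energy nodal solutions are not radial, for all $\alpha,\beta\geq0$ and all subcritical $p,q>0$ with $pq\neq1$. The case $pq>1$ settles a conjecture of Bonheure, Moreira dos Santos, Ramos and Tavares (J. Math. Pures Appl. 104 (2015), 1075--1107), who proved it for small perturbations of a single equation. We also bound from below the Morse index of every radial nodal solution, and obtain symmetry breaking for the eigenvalue problem $pq=1$ and for polyharmonic Dirichlet problems in a ball.
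\end{abstract}

\maketitle

\section{Introduction}

Hamiltonian elliptic systems are a basic strongly coupled extension of the Lane-Emden equation, and they contain fourth-order equations with Navier boundary conditions as special cases; we refer to the survey \cite{BST}. Let $N\geq 2$, let $\Omega\subset\R^N$ be a ball or an annulus centered at the origin, and let $\alpha,\beta\geq0$ and $p,q>0$. This paper is concerned with the symmetry of least energy nodal solutions of
\begin{equation}\label{S}
\begin{cases}
-\Delta u=|x|^\beta|v|^{q-1}v&\text{in }\Omega,\\
-\Delta v=|x|^\alpha|u|^{p-1}u&\text{in }\Omega,\\
u=v=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Solutions are understood to belong to $C^2(\overline\Omega)$, and their energy is
\[
J(u,v):=\int_\Omega\Big(\nabla u\cdot\nabla v-\frac{|x|^\alpha|u|^{p+1}}{p+1}-\frac{|x|^\beta|v|^{q+1}}{q+1}\Big)dx.
\]
The exponents are \emph{subcritical} if
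\begin{equation}\tag{H}
\gamma:=1-\frac1{p+1}-\frac1{q+1}<\frac2N.
\end{equation}
Note that $\gamma$ has the sign of $pq-1$. By the maximum principle, $u$ changes sign if and only if $v$ does, and then $(u,v)$ is called \emph{nodal}. A \emph{least energy nodal solution} minimizes $J$ over all nodal solutions. The equations also show that $u$ is radial if and only if $v$ is radial.

We begin with what is known for a single equation. If $p=q$ and $\alpha=\beta$, then $u=v$ and \eqref{S} becomes
\begin{equation}\label{LE}
-\Delta u=|x|^\alpha|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
For $\alpha=0$ and subcritical $p>1$, least energy nodal solutions exist \cite{CCN} and are foliated Schwarz symmetric \cite{BWW}, that is, axially symmetric and monotone in the polar angle. Aftalion-Pacella \cite{AP} proved that they are not radial: their Morse index is $2$, while every radial nodal solution has Morse index at least $N+2$. This was extended to $\alpha>0$ by Moreira dos Santos-Pacella \cite{SP} for $N=2$ and by Amadori-Gladiali \cite{AG} in all dimensions. See \cite{BSPTW} for symmetry breaking with sublinear-type nonlinearities of class $C^1$, and \cite{CLZ} for recent symmetry and uniqueness results in the disk.

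These arguments cut $u$, or a derivative of $u$, along its zero set. For the system this is not possible, because $J$ is strongly indefinite and the zero sets of the two components differ. Using a dual method, Bonheure, Moreira dos Santos, Ramos and Tavares obtained the following result.

\begin{Theorem}\cite{BSRT}\label{thmA}
Assume (H) and $pq>1$. Then \eqref{S} has a least energy nodal solution, and the following statements hold.
\begin{itemize}
\item[(1)] Both components of any least energy nodal solution are foliated Schwarz symmetric.
\item[(2)] Given $q_0>1$ with $(N-2)q_0<N+2$, there is $\delta>0$ such that least energy nodal solutions are not radial if $|p-q_0|$, $|q-q_0|$, $\alpha$ and $\beta$ are all at most $\delta$.
\end{itemize}
\end{Theorem}

\begin{remark}
It was conjectured in \cite{BSRT} that least energy nodal solutions of \eqref{S} are not radial, without the restrictions in (2). Statement (2) is deduced from \cite{AP} by perturbation. As far as we know, the conjecture has remained open even for $\alpha=\beta=0$ in a ball. For the unweighted system with Neumann conditions, where the ground states themselves change sign, symmetry breaking was proved by Salda\~na-Tavares \cite{ST}.
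\end{remark}

We prove the conjecture in full, together with its sublinear counterpart.

\begin{theorem}\label{th1}
Assume (H) and $pq\neq1$. Then \eqref{S} has a least energy nodal solution, and for every such solution $(u,v)$, neither $u$ nor $v$ is radially symmetric.
\end{theorem}

Behind Theorem \ref{th1} is an instability property of all radial nodal solutions. Write $f(t):=|t|^{p-1}t$ and $g(t):=|t|^{q-1}t$, let $K$ be the inverse of $-\Delta$ with Dirichlet conditions, and set
\[
B(\omega,\eta):=\int_\Omega|x|^\alpha\omega\,K(|x|^\beta\eta)\,dx.
\]
If $(u,v)$ solves \eqref{S}, then $(f(u),g(v))$ is a critical point of the dual functional
\[
\frac p{p+1}\int_\Omega|x|^\alpha|\omega|^{\frac{p+1}p}+\frac q{q+1}\int_\Omega|x|^\beta|\eta|^{\frac{q+1}q}-B(\omega,\eta).
\]
On the space of directions
\[
\mc X:=\{(h,k)=(f(u)\zeta_1,g(v)\zeta_2):\zeta_1,\zeta_2\in L^\infty(\Omega)\},
\]
the second variation of this functional is
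\begin{equation}\label{Q}
Q(h,k):=\frac1p\int_\Omega|x|^\alpha|u|^{p+1}\zeta_1^2+\frac1q\int_\Omega|x|^\beta|v|^{q+1}\zeta_2^2-2B(h,k).
\end{equation}
The \emph{dual Morse index} $\ind(u,v)$ is the supremum of the dimensions of the subspaces of $\mc X$ on which $Q$ is negative definite. Let $N_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$ on $\mathbb S^{N-1}$, and put
\[
L:=1+\big\lfloor\tfrac12\min\{\alpha,\beta\}\big\rfloor.
\]

\begin{theorem}\label{th2}
Let $p,q>0$ be arbitrary and let $(u,v)$ be a radial nodal solution of \eqref{S}. Then $\ind(u,v)\geq1+\sum_{\ell=1}^LN_\ell$. If $pq>1$, then
\[
\ind(u,v)\geq 2+\sum_{\ell=1}^LN_\ell\geq N+2.
\]
\end{theorem}

The method also applies to three related problems.

\begin{theorem}\label{th3}\
\begin{itemize}
\item[(1)] Assume (H) and $pq\ne1$. Let $\mc G\subset O(N)$ be a subgroup which fixes a nonzero spherical harmonic of some degree $\ell\in\{1,\dots,L\}$. Then $J$ attains its minimum over the $\mc G$-invariant nodal solutions of \eqref{S}, and no minimizer is radial.
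\item[(2)] Let $pq=1$. There is a smallest $\lambda>0$ for which
\begin{equation}\label{EV}
-\Delta u=|x|^\beta g(v),\quad-\Delta v=\lambda|x|^\alpha f(u)\ \text{ in }\Omega,\qquad u=v=0\ \text{ on }\partial\Omega
\end{equation}
has a nodal solution. For this $\lambda$, no nodal solution is radial.
\item[(3)] Let $\Omega$ be the unit ball, $m\geq2$ an integer, $p>1$ and $(N-2m)p<N+2m$. Then
\begin{equation}\label{PH}
(-\Delta)^mu=f(u)\ \text{ in }\Omega,\qquad u=\partial_\nu u=\dots=\partial_\nu^{m-1}u=0\ \text{ on }\partial\Omega
\end{equation}
has a least energy nodal solution, and no such solution is radial. Here the energy of a solution is $(\frac12-\frac1{p+1})\int_\Omega|u|^{p+1}$.
\end{itemize}
\end{theorem}

For $\alpha=\beta=0$, problem \eqref{EV} is the Navier eigenvalue problem for the operator $\Delta(|\Delta u|^{p-1}\Delta u)$. For $m=2$, the existence in (3) is due to Alves-N\'obrega \cite{AN}. If moreover $N=4$ and $p$ is large, the symmetry breaking follows from the asymptotic analysis of Chen-Cheng-Zhao \cite{CCZ}.

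\begin{remark}\
\begin{itemize}
\item[(1)] We use the dual method, by which the nodal energy level of a biharmonic problem is estimated in \cite[Section 2]{CCZ}, building on \cite{AN}. One splits the density $f(u)$ instead of $u$, and the positivity of the Green operator fixes the sign of the interaction between the two parts. In \cite{CCZ}, competitors are made from densities that solve auxiliary problems exactly, and are estimated by comparing the auxiliary Green operators with the true one. Our Section 3 contains a similar comparison, with auxiliary problems obtained by differentiating \eqref{S}.

\item[(2)] Using a derivative of the solution as a test function goes back to \cite{AP}, and for \eqref{LE} the range $\ell\le L$ appears in \cite{AG}. The curve in Lemma \ref{fibre} is the fibering used in \cite{BSRT}. The map $F$ in Section 2 is the nonlinear power method (cf. \cite{Boyd}). Finding nodal solutions outside the basins of the positive and negative cones is a known device (cf. \cite{LS,Weth}).

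\item[(3)] The main new ingredient is in Section 3. When $\alpha\ne\beta$, the change of variable used in \cite{SP,AG} cannot remove both weights. We differentiate $u/S$ and $v/S$, where $S=1$ in a ball and $S$ is a radial harmonic function vanishing on the inner boundary in an annulus. This produces two different Sturm-Liouville operators. We show that, after conjugation by one common function, both of their Green functions lie below that of $-\Delta$ in the angular mode $\ell$.
\end{itemize}
\end{remark}

Section 2 shows, by the dual method, that a radial nodal solution with a suitable unstable angular direction cannot have least energy. Section 3 constructs such directions for general radial nodal solutions. The three theorems are proved in Section 4. Theorem \ref{thmA} is not used.

{\bf Notations}. We write $w^+=\max\{w,0\}$, $w^-=\min\{w,0\}$, $r\wedge s=\min\{r,s\}$ and $r\vee s=\max\{r,s\}$. The space $L^{1/\sigma}(\Omega)$ means $L^\infty(\Omega)$ when $\sigma=0$. Radial functions are regarded as functions of $r=|x|$. A spherical harmonic $Y$ is regarded as the function $Y(x/|x|)$, and is called \emph{normalized} if $Y^2$ has mean $1$ on $\mathbb S^{N-1}$.

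\section{Energy comparison for nodal solutions}

In this section we use only the following properties of $K$, so that the results apply to \eqref{PH} as well.
\begin{itemize}
\item[$(K_1)$] $K$ is an injective integral operator whose kernel is positive, symmetric and $O(N)$-invariant.
\item[$(K_2)$] There is $\kappa>\gamma^+$ such that $K:L^{1/\sigma}(\Omega)\to L^{1/(\sigma-\kappa)^+}(\Omega)$ is compact for every $\sigma\in[0,1)$.
\item[$(K_3)$] If $w\in L^\infty(\Omega)$ and $0\le w\not\equiv0$, then $K\tilde w\geq0$ for all $\tilde w$ in an $L^\infty$-neighborhood of $w$.
\end{itemize}
They hold for $K=(-\Delta)^{-1}$ under (H). Indeed, $(K_2)$ with any $\kappa\in(\gamma^+,2/N)$ follows from $W^{2,s}$ estimates and the Rellich theorem, and $(K_3)$ follows from $C^1$ estimates and the Hopf lemma.

Put $\sigma_1:=\frac p{p+1}$ and $\sigma_2:=\frac q{q+1}$, so that $\sigma_1+\sigma_2=1+\gamma$, and let
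\[
X_1:=L^{1/\sigma_1}(\Omega,|x|^\alpha dx),\qquad X_2:=L^{1/\sigma_2}(\Omega,|x|^\beta dx).
\]
Multiplication by $|x|^\alpha$ maps $X_1$ boundedly into $L^{1/\sigma_1}(\Omega)$, and likewise for $X_2$. Since
\begin{equation}\label{exp}
\sigma_1-\kappa<\frac1{q+1},\qquad\sigma_2-\kappa<\frac1{p+1},
\end{equation}
the operators
\[
K_1\omega:=K(|x|^\alpha\omega),\qquad K_2\eta:=K(|x|^\beta\eta)
\]
are compact from $X_1$ to $L^{q+1}(\Omega)$ and from $X_2$ to $L^{p+1}(\Omega)$, respectively. By symmetry of the kernel,
\[
B(\omega,\eta)=\int_\Omega|x|^\alpha\omega K_2\eta=\int_\Omega|x|^\beta\eta K_1\omega.
\]
For nonzero $\omega\in X_1$ and $\eta\in X_2$ define
\[
\Phi(\omega,\eta):=\frac{B(\omega,\eta)}{\|\omega\|_{X_1}\|\eta\|_{X_2}},\qquad
R(\omega):=\max_{\eta\ne0}\Phi(\omega,\eta)=\frac{\big(\int_\Omega|x|^\beta|K_1\omega|^{q+1}\big)^{\frac1{q+1}}}{\|\omega\|_{X_1}}.
\]
By H\"older's inequality, the maximum is attained at $\eta=g(K_1\omega)$. Finally, define
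\[
F:X_1\to X_1,\qquad F\omega:=f\big(K_2\,g(K_1\omega)\big).
\]
The map $F$ is odd, order preserving and homogeneous of degree $pq$, and $F\omega\neq0$ for $\omega\neq0$. It takes weakly convergent sequences to strongly convergent ones.

\begin{Lemma}\label{iter}\
\begin{itemize}
\item[(1)] For some $n\ge1$, the iterate $F^n$ is continuous from $X_1$ to $L^\infty(\Omega)$.
\item[(2)] $R(F\omega)\geq R(\omega)$ for $\omega\ne0$. If equality holds, then $\omega=\lambda F\omega$ for some $\lambda>0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) Suppose that $\omega\mapsto|x|^\alpha F^j\omega$ is continuous from $X_1$ to $L^{1/\sigma}(\Omega)$ for some $\sigma\in[0,\sigma_1]$. This is true for $j=0$ and $\sigma=\sigma_1$. By \eqref{exp} we have $q(\sigma-\kappa)^+\le\sigma_2<1$, so $(K_2)$ can be applied twice. Hence $F^{j+1}$ is continuous from $X_1$ to $L^{1/\sigma'}(\Omega)$, where
\[
\sigma'=p\big(q(\sigma-\kappa)^+-\kappa\big)^+=(pq\sigma-pq\kappa-p\kappa)^+.
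\]
The affine function $pq\sigma-pq\kappa-p\kappa-\sigma$ is negative at $\sigma=0$, and also at $\sigma=\sigma_1$ by \eqref{exp}. Thus $\sigma'\le(\sigma-\delta)^+$ with $\delta>0$ independent of $\sigma$, and the value $0$ is reached in finitely many steps.

(2) Let $\eta=g(K_1\omega)$. By H\"older's inequality, the maximizers of $\Phi(\cdot,\eta)$ are exactly the positive multiples of $f(K_2\eta)=F\omega$. Both assertions follow from
\[
R(\omega)=\Phi(\omega,\eta)\le\Phi(F\omega,\eta)\le R(F\omega).\qedhere
\]
\end{proof}

Consider nontrivial bounded solutions of
\begin{equation}\label{IS}
u=K_2\,g(v),\qquad v=\lambda K_1f(u),\qquad\lambda>0.
\end{equation}
For $K=(-\Delta)^{-1}$ these are the classical solutions of \eqref{EV}, by elliptic regularity. The two expressions for $B(f(u),g(v))$ give
\begin{equation}\label{ER}
E:=\int_\Omega|x|^\beta|v|^{q+1}=\lambda\int_\Omega|x|^\alpha|u|^{p+1},\quad\text{and so}\quad R(f(u))=\lambda^{-\frac1{p+1}}E^{-\gamma}.
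\end{equation}

Fix a subgroup $\mc G\subset O(N)$, possibly trivial, and let $X$ be the closed subspace of $\mc G$-invariant elements of $X_1$. Then $F(X)\subset X$. Define
\[
P^\pm:=\{\omega\in X\setminus\{0\}:\pm F^j\omega\geq0\text{ for some }j\geq0\},
\]
\[
Z:=X\setminus(\{0\}\cup P^+\cup P^-),\qquad\Lambda:=\sup_ZR.
\]

\begin{Proposition}\label{level}
The sets $P^+$ and $P^-$ are disjoint and open in $X$. Moreover, \eqref{IS} has a $\mc G$-invariant nodal solution for some $\lambda>0$, and $\Lambda$ is the maximum of $R(f(u))$ over all such triples $(u,v,\lambda)$.
\end{Proposition}

\begin{proof}
The sets are disjoint because $F$ preserves the sign of a nonzero one-signed function. Let $\omega\in P^+$, say $F^j\omega\geq0$. By Lemma \ref{iter} (1) and $(K_3)$, we have $K_1F^{j+n}\tilde\omega\geq0$ for all $\tilde\omega$ near $\omega$, and hence $F^{j+n+1}\tilde\omega\geq0$. So $P^+$ and $P^-=-P^+$ are open. As $X\setminus\{0\}$ is connected, $Z$ is nonempty. It is a cone, it is closed in $X\setminus\{0\}$, and $F(Z)\subset Z$.

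Clearly $0<\Lambda<\infty$. Take $\omega_j\in Z$ with $\|\omega_j\|_{X_1}=1$, $R(\omega_j)\to\Lambda$ and $\omega_j\rightharpoonup\omega_0$. The compactness of $K_1$ gives $\omega_0\neq0$. Therefore $F\omega_j\to\omega_*:=F\omega_0\ne0$ and $\omega_*\in Z$. By Lemma \ref{iter} (2),
\[
\Lambda\le R(\omega_*)\le R(F\omega_*)\le\Lambda,
\]
so $\omega_*=\lambda F\omega_*$ for some $\lambda>0$. Then $\omega_*$ is bounded by Lemma \ref{iter} (1), and it changes sign because it lies in $Z$. The functions $v=K_1\omega_*$ and $u=K_2g(v)$ satisfy $\omega_*=\lambda f(u)$. They form a nodal solution of \eqref{IS} with $R(f(u))=\Lambda$.

Conversely, for any $\mc G$-invariant nodal solution of \eqref{IS}, all iterates of $f(u)$ are positive multiples of $f(u)$. Hence $f(u)\in Z$ and $R(f(u))\le\Lambda$.
\end{proof}

For the rest of this section, $(u,v)$ is a nodal solution of \eqref{IS} with $\lambda=1$, and
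\[
\omega:=f(u),\qquad\eta:=g(v).
\]
Thus $F\omega=\omega$ and $\Phi(\omega,\eta)=R(\omega)=E^{-\gamma}$. By $(K_1)$, the four numbers $c_{ij}:=B(|\omega^i|,|\eta^j|)$, $i,j\in\{+,-\}$, are positive. Let
\[
A^\pm:=\int_\Omega|x|^\alpha|u^\pm|^{p+1}=B(\omega^\pm,\eta),\qquad D^\pm:=\int_\Omega|x|^\beta|v^\pm|^{q+1}=B(\omega,\eta^\pm).
\]
Then $A^++A^-=D^++D^-=E$ and
\begin{equation}\label{cij}
\begin{aligned}
A^+&=c_{++}-c_{+-},&\qquad A^-&=c_{--}-c_{-+},\\
D^+&=c_{++}-c_{-+},&D^-&=c_{--}-c_{+-}.
\end{aligned}
\end{equation}
These identities and the next two lemmas involve only bounded functions, and do not need $(K_2)$.

\begin{Lemma}\label{fibre}
Let $pq\geq1$. For $s,t\geq0$ with $s\neq t$,
\[
\Phi(s^{\sigma_1}\omega^++t^{\sigma_1}\omega^-,\ s^{\sigma_2}\eta^++t^{\sigma_2}\eta^-)>\Phi(\omega,\eta).
\]
\end{Lemma}

\begin{proof}
Let $\sigma:=\sigma_1+\sigma_2\geq1$, $n_1:=(sA^++tA^-)/E$ and $n_2:=(sD^++tD^-)/E$. The norms of the two arguments are $(En_1)^{\sigma_1}$ and $(En_2)^{\sigma_2}$. We estimate the value of $B$ by Young's inequality, which is strict for $s\ne t$, then by \eqref{cij} and convexity:
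\begin{align*}
&s^\sigma c_{++}+t^\sigma c_{--}-s^{\sigma_1}t^{\sigma_2}c_{+-}-t^{\sigma_1}s^{\sigma_2}c_{-+}\\
&\qquad>\frac{\sigma_1}\sigma(s^\sigma A^++t^\sigma A^-)+\frac{\sigma_2}\sigma(s^\sigma D^++t^\sigma D^-)\\
&\qquad\geq E\Big(\frac{\sigma_1}\sigma n_1^\sigma+\frac{\sigma_2}\sigma n_2^\sigma\Big)\geq En_1^{\sigma_1}n_2^{\sigma_2}.
\end{align*}
So the quotient is larger than $E^{1-\sigma}=E^{-\gamma}$.
\end{proof}

\begin{Lemma}\label{second}
Let $(h,k)\in\mc X$.
\begin{itemize}
\item[(1)] Put $e_1:=E^{-1}\int_\Omega|x|^\alpha uh$ and $e_2:=E^{-1}\int_\Omega|x|^\beta vk$. At $\tau=0$, the function $\tau\mapsto\log\Phi(\omega+\tau h,\eta+\tau k)$ has first derivative zero and second derivative
\begin{equation}\label{d2}
-\frac{Q(h,k)}E+\frac{e_1^2}{\sigma_1}+\frac{e_2^2}{\sigma_2}-(e_1+e_2)^2.
\end{equation}
\item[(2)] If $u,v,h,k$ are radial, $h,k\geq0$, and $Y$ is a normalized spherical harmonic, then $Q(h,k)\le Q(hY,kY)$.
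\end{itemize}
\end{Lemma}

\begin{proof}
(1) Write $h=\omega\zeta_1$ and $k=\eta\zeta_2$. Since $\zeta_1$ is bounded,
\[
\|\omega+\tau h\|_{X_1}^{1/\sigma_1}=E+\frac{Ee_1}{\sigma_1}\tau+\frac{\tau^2}{2p\sigma_1}\int_\Omega|x|^\alpha|u|^{p+1}\zeta_1^2+O(\tau^3),
\]
and similarly for $\eta+\tau k$. Also $B(\omega+\tau h,\eta+\tau k)=E+E(e_1+e_2)\tau+B(h,k)\tau^2$. Taking logarithms gives the assertion.

(2) The first two terms in \eqref{Q} are the same for both pairs. The kernel of $K$ is positive and $2Y(x)Y(x')\le Y(x)^2+Y(x')^2$, so
\[
2B(hY,kY)\le B(hY^2,k)+B(h,kY^2)=2B(h,k).
\]
The last equality holds because $K_2k$ and $K_1h$ are radial.
\end{proof}

We can now state the criterion for symmetry breaking.

\begin{Proposition}\label{crit}
Suppose that $(u,v)$ is radial. Assume that there are a radial pair $(h,k)\in\mc X$ with $h,k\geq0$ and a normalized $\mc G$-invariant spherical harmonic $Y$ of positive degree such that $Q(hY,kY)<0$. Then $R(f(u))<\Lambda$.
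\end{Proposition}

\begin{proof}
We first find a continuous curve $(\omega_\tau,\eta_\tau)$, $|\tau|\le\tau_0$, of pairs of nonzero radial functions, equal to $(\omega,\eta)$ at $\tau=0$, such that
\begin{equation}\label{curve}
\Phi(\omega_\tau,\eta_\tau)>\Phi(\omega,\eta)\ \text{ for }\tau\neq0,\qquad\omega_{\tau_0}\notin P^-,\qquad\omega_{-\tau_0}\notin P^+.
\end{equation}
If $pq\geq1$, take the pair in Lemma \ref{fibre} with $s=1+\tau$, $t=1-\tau$ and $\tau_0=1$. Then $\omega_{\pm1}\in P^\pm$, and \eqref{curve} holds.

If $pq<1$, take $(\omega_\tau,\eta_\tau)=(\omega+\tau h,\eta+\tau k)$. Here $\sigma_1+\sigma_2<1$, so $(e_1+e_2)^2\le e_1^2/\sigma_1+e_2^2/\sigma_2$ by the Cauchy-Schwarz inequality. Since $Q(h,k)<0$ by Lemma \ref{second} (2), the number \eqref{d2} is positive. This gives the inequality in \eqref{curve} for small $\tau_0$. As $h\geq0$ and $F$ preserves order,
\[
F^j\omega_{-\tau_0}\le\omega\le F^j\omega_{\tau_0}\quad\text{for all }j\ge0.
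\]
The other two assertions in \eqref{curve} follow because $\omega$ changes sign.

Next we bend this curve in the angular direction. Write $h=\omega\zeta_1$ and $k=\eta\zeta_2$ with $\zeta_1,\zeta_2$ radial and bounded, and set
\[
\phi(\tau,\e):=\Phi\big(\omega_\tau(1+\e\zeta_1Y),\ \eta_\tau(1+\e\zeta_2Y)\big).
\]
For $|\tau|\le\tau_0$ and $|\e|$ small, $\phi$ and its first two $\e$-derivatives are jointly continuous. Since $Y$ has mean zero, $\partial_\e\phi(\tau,0)=0$ for all $\tau$. For the same reason $e_1=e_2=0$ for the pair $(hY,kY)$, so \eqref{d2} gives $\partial_\e^2\phi(0,0)>0$. Hence there is $\delta\in(0,\tau_0)$ such that
\[
\phi(\tau,\e)>\phi(\tau,0)\geq\phi(0,0)\quad\text{for }|\tau|\le\delta,\ 0<\e\le\delta.
\]
By \eqref{curve} and compactness, there is $\e_0\in(0,\delta)$ such that $\phi(\tau,\e)>\phi(0,0)$ also for $\delta\le|\tau|\le\tau_0$ and $0\le\e\le\e_0$. Put
\[
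\e(\tau):=\e_0(1-\tau^2/\tau_0^2),\qquad\tilde\omega_\tau:=\omega_\tau(1+\e(\tau)\zeta_1Y).
\]
Then
\[
R(\tilde\omega_\tau)\geq\phi(\tau,\e(\tau))>\phi(0,0)=R(\omega)\quad\text{for all }|\tau|\le\tau_0.
\]
The curve $\tilde\omega_\tau$ lies in $X\setminus\{0\}$ and has endpoints $\omega_{\pm\tau_0}$, so it is contained neither in $P^+$ nor in $P^-$. These sets are open and disjoint. Therefore the curve meets $Z$, and $\Lambda>R(\omega)$.
\end{proof}

\section{Instability of general radial nodal solutions}

In this section $K=(-\Delta)^{-1}$, the exponents $p,q>0$ are arbitrary, and $(u,v)$ is any radial nodal solution of \eqref{S}. We write $\Omega=\{a<|x|<b\}$ with $a>0$ for an annulus, and $\Omega=\{|x|<b\}$ with $a=0$ for a ball. Define
\[
S(r):=1\ \text{ if }a=0,\qquad S(r):=\int_a^rt^{1-N}dt\ \text{ if }a>0.
\]
The functions $U:=u/S$ and $V:=v/S$ extend continuously to $[a,b]$. Let
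\[
y:=r^{N-1}(uS'-u'S),\qquad z:=r^{N-1}(vS'-v'S),
\]
\[
\mu_1:=r^{N-1+\beta}S^{q+1},\qquad\mu_2:=r^{N-1+\alpha}S^{p+1},\qquad M_i(r):=\int_a^r\mu_i(t)dt.
\]
Since $(r^{N-1}S')'=0$, system \eqref{S} becomes
\begin{equation}\label{ode}
U'=-\frac y{r^{N-1}S^2},\quad V'=-\frac z{r^{N-1}S^2},\quad y'=\mu_1g(V),\quad z'=\mu_2f(U),
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
y(a)=z(a)=0,\qquad U(b)=V(b)=0.
\end{equation}
By homogeneity of $f$ and $g$, away from the zeros of $v$ and $u$ respectively,
\begin{equation}\label{diff}
-(g(V))'=\frac{r^\beta g'(v)z}{\mu_1},\qquad-(f(U))'=\frac{r^\alpha f'(u)y}{\mu_2}.
\end{equation}

The functions $y$ and $z$ need not have the same zeros. The following lemma replaces a common nodal interval.

\begin{Lemma}\label{intervals}
After replacing $(u,v)$ by $(-u,-v)$ if necessary, there are open intervals $I_1,I_2\subsetneq(a,b)$ such that $I:=I_1\cap I_2\neq\emptyset$ and the following statements hold.
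\begin{itemize}
\item[(1)] $y>0$ in $I_1$, $y=0$ on $\partial I_1$, and $z\le0$ in $I_1\setminus I$.
\item[(2)] $z>0$ in $I_2$, $z=0$ on $\partial I_2$, and $y\le0$ in $I_2\setminus I$.
\item[(3)] On $\overline{I_1}$, $V$ has finitely many zeros and $g(V)$ is absolutely continuous. The same holds for $U$ and $f(U)$ on $\overline{I_2}$.
\end{itemize}
\end{Lemma}

\begin{proof}
We claim that $y(b)z(b)\geq0$. If not, we may assume $y(b)>0>z(b)$. Let $(r_0,b]\subset(a,b]$ be the maximal interval on which $y>0>z$. By \eqref{ode}-\eqref{bc}, in $(r_0,b)$ we have $U>0>V$, and hence $y'<0<z'$. It follows that $y(r_0)>0>z(r_0)$. Maximality forces $r_0=a$, which contradicts \eqref{bc}.

So we may assume $y(b)\le0$ and $z(b)\le0$. Then $y$ vanishes at both ends of each component of $\{y>0\}$, and likewise for $z$. Since $U$ and $V$ change sign and vanish at $b$, they are not monotone. Thus each of $y,z$ takes both signs in $(a,b)$.

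Let $I_1$ be a component of $\{y>0\}$. In $I_1$ the function $U$ is strictly decreasing. Hence $z'=\mu_2f(U)$ vanishes at most once in $I_1$, and can only change from positive to negative. Consequently $z$ has at most two zeros in $I_1$, and $I:=I_1\cap\{z>0\}$ is connected. Moreover, $y'=\mu_1g(V)$ is positive at some point of $I_1$ and negative at a later point. So $V'<0$ somewhere in $I_1$, that is, $I\ne\emptyset$.

Let $I_2$ be the component of $\{z>0\}$ containing $I$. By the same argument, $I_2\cap\{y>0\}$ is connected. It meets $I_1$, so it is contained in $I_1$ and equals $I$. This proves (1) and (2).

Finally, $\overline{I_1}$ is the union of at most three intervals on which $V$ is strictly monotone. So $V$ has finitely many zeros there, and $g(V)$ is continuous, piecewise monotone and $C^1$ off a finite set. Such a function is absolutely continuous. The argument on $\overline{I_2}$ is the same.
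\end{proof}

Fix $\ell\in\{1,\dots,L\}$ and put
\[
d:=N-2+2\ell,\qquad\xi(r):=r^\ell\big(1-(a/r)^d\big),\qquad\theta(r):=\frac{r^{2-N}}{\xi(r)}.
\]
If $Y$ is a spherical harmonic of degree $\ell$, then $\xi Y$ is harmonic in $\Omega$ and $\xi(a)=0$. Separation of variables gives, for bounded radial $w$,
\begin{equation}\label{sector}
K(wY)=Y\int_a^bG_\ell(r,s)w(s)s^{N-1}ds,\qquad G_\ell(r,s):=\xi(r)\xi(s)\int_{r\vee s}^b\frac{dt}{t^{N-1}\xi(t)^2}.
\end{equation}
On the other hand, the Dirichlet Green function of $w\mapsto-(w'/\mu_i)'$ on $(a,b)$ is
\begin{equation}\label{Gamma}
\Gamma_i(r,s):=M_i(r\wedge s)\frac{M_i(b)-M_i(r\vee s)}{M_i(b)}=M_i(r)M_i(s)\int_{r\vee s}^b\frac{\mu_i(t)}{M_i(t)^2}dt.
\end{equation}
The next comparison is the central estimate of the paper. It is essential that $\theta$ does not depend on $i$.

\begin{Lemma}\label{green}
For $i=1,2$ and $r,s\in(a,b)$,
\[
\frac{\theta(r)\Gamma_i(r,s)}{\theta(s)\mu_i(s)}\le G_\ell(r,s)s^{N-1}.
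\]
\end{Lemma}

\begin{proof}
We treat $i=1$; for $i=2$ replace $(\beta,q)$ by $(\alpha,p)$. Let
\[
\mc A(r):=\frac{\theta(r)M_1(r)}{\xi(r)}=\frac{r^dM_1(r)}{(r^d-a^d)^2},\qquad\mc B(r):=\frac{M_1(r)}{r\mu_1(r)}.
\]
Then $\mc A\mc B=M_1^2/(\mu_1r^{N-1}\xi^2)$, and \eqref{Gamma} gives
\[
\frac{\theta(r)\Gamma_1(r,s)}{\theta(s)\mu_1(s)s^{N-1}}=\xi(r)\xi(s)\int_{r\vee s}^b\frac{\mc A(r)\mc B(s)}{\mc A(t)\mc B(t)}\,\frac{dt}{t^{N-1}\xi(t)^2}.
\]
In view of \eqref{sector}, it suffices to show that $\mc A$ and $\mc B$ are nondecreasing.

If $a=0$, then $\mc B=1/(N+\beta)$ and $\mc A=r^{\beta+2-2\ell}/(N+\beta)$. The exponent is nonnegative because $\ell\le L$, so we are done.

Let $a>0$, and extend $S$ by zero to $[0,a]$. Then
\[
\mc B(r)=\int_0^1t^{N-1+\beta}\Big(\frac{S(tr)}{S(r)}\Big)^{q+1}dt.
\]
Since $N\geq2$, the function $rS'/S=r^{2-N}/S$ is decreasing on $(a,b]$. Therefore $S(tr)/S(r)$ is nondecreasing in $r$ for each $t\in(0,1)$, and so is $\mc B$.

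To treat $\mc A$, define $W$ by
\[
\mu_1(r)=d\,r^{d-1}\big(1-(a/r)^d\big)W(r^d),\quad\text{i.e.}\quad W(r^d)=\frac{r^{\beta+2-2\ell}S(r)^q}{d}\cdot\frac{S(r)}{1-(a/r)^d}.
\]
Both $S$ and $1-(a/r)^d$ are increasing and vanish at $a$. The ratio of their derivatives is $r^{2\ell}/(da^d)$, which is increasing. Hence their own ratio is increasing, and so is $W$. Put $\rho=r^d$, $\rho_0=a^d$ and $\rho_t=t\rho+(1-t)\rho_0$. Then
\[
M_1(r)=\int_{\rho_0}^\rho\frac{\varrho-\rho_0}{\varrho}W(\varrho)d\varrho=(\rho-\rho_0)^2\int_0^1\frac t{\rho_t}W(\rho_t)dt,
\]
and so
\[
\mc A(r)=\int_0^1\frac{t\rho}{t\rho+(1-t)\rho_0}\,W(\rho_t)\,dt.
\]
Both factors in the integrand are positive and increasing in $\rho$. The lemma follows.
\end{proof}

\begin{Proposition}\label{unstable}
For each $\ell\in\{1,\dots,L\}$ there is a radial pair $(h,k)\in\mc X$ with $h,k\geq0$ such that $Q(hY,kY)<0$ for every nonzero spherical harmonic $Y$ of degree $\ell$.
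\end{Proposition}

\begin{proof}
Changing the sign of $(u,v)$ affects neither $\mc X$ nor $Q$, so we may use Lemma \ref{intervals}. Put $\varphi:=\theta y$ and $\psi:=\theta z$, and define
\[
h_0:=f'(u)\varphi,\quad k_0:=g'(v)\psi\quad\text{a.e. in }I,\qquad h_0=k_0:=0\quad\text{outside }I.
\]
All four functions are positive a.e. in $I$.

Write $I_1=(r_1,r_2)$. Since $y'/\mu_1=g(V)$ is absolutely continuous on $\overline{I_1}$ and $y(r_1)=y(r_2)=0$, an integration by parts gives
\[
y(r)=-\int_{I_1}\widetilde\Gamma(r,s)\,(g(V))'(s)\,ds,\qquad r\in I_1,
\]
where
\[
\widetilde\Gamma(r,s):=\frac{\big(M_1(r\wedge s)-M_1(r_1)\big)\big(M_1(r_2)-M_1(r\vee s)\big)}{M_1(r_2)-M_1(r_1)}.
\]
This expression is strictly decreasing in $r_1$ and strictly increasing in $r_2$. As $I_1\neq(a,b)$, we have $0<\widetilde\Gamma<\Gamma_1$ in $I_1\times I_1$. By \eqref{diff} and Lemma \ref{intervals} (1), the contribution of $I_1\setminus I$ to $y(r)$ is nonpositive. Thus Lemma \ref{green} yields, for $r\in I$,
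\begin{equation}\label{sub1}
\varphi(r)<\int_I\frac{\theta(r)\Gamma_1(r,s)}{\theta(s)\mu_1(s)}k_0(s)s^\beta ds\le\int_IG_\ell(r,s)k_0(s)s^{N-1+\beta}ds.
\end{equation}
The same argument on $I_2$ yields, for $r\in I$,
\begin{equation}\label{sub2}
\psi(r)<\int_IG_\ell(r,s)h_0(s)s^{N-1+\alpha}ds.
\end{equation}

Consider the quantities
\[
T_1:=\int_Ih_0\varphi\,r^{N-1+\alpha}dr,\qquad T_2:=\int_Ik_0\psi\,r^{N-1+\beta}dr,
\]
\[
T:=\int_I\int_IG_\ell(r,s)h_0(r)k_0(s)r^{N-1+\alpha}s^{N-1+\beta}\,dr\,ds\in(0,\infty].
\]
We check that $T_1$ and $T_2$ are finite. By \eqref{ode}-\eqref{bc}, $|y|\le CM_1$ for some constant $C$. Hence $|\varphi|\le C\xi\mc A$, which is bounded because $\mc A$ is nondecreasing. Similarly $\psi$ is bounded. By \eqref{diff},
\[
k_0\,r^{N-1+\beta}=\frac{r\mu_1}{\xi}\,|(g(V))'|\quad\text{a.e. in }I.
\]
The factor $r\mu_1/\xi$ is bounded: it equals $r^{N+\beta-\ell}$ if $a=0$, and it is $O((r-a)^q)$ if $a>0$. So $T_2<\infty$ by Lemma \ref{intervals} (3), and in the same way $T_1<\infty$.

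Multiply \eqref{sub1} by $h_0r^{N-1+\alpha}$ and \eqref{sub2} by $k_0r^{N-1+\beta}$, and integrate over $I$. Since $G_\ell$ is symmetric, we get $T_1<T$ and $T_2<T$.

For $\delta>0$, let $h:=h_0$ where $|u|>\delta$ and $k:=k_0$ where $|v|>\delta$, each extended by zero. Then $(h,k)\in\mc X$, because $|h/f(u)|\le p|\varphi|/\delta$ and $|k/g(v)|\le q|\psi|/\delta$. Let $T^\delta$ be defined as $T$ with $(h,k)$ in place of $(h_0,k_0)$. By \eqref{Q} and \eqref{sector},
\[
Q(hY,kY)\le(T_1+T_2-2T^\delta)\int_{\mathbb S^{N-1}}Y^2.
\]
By monotone convergence $T^\delta\to T$ as $\delta\to0$, so the right-hand side is negative for small $\delta$.
\end{proof}

\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

We now combine the results of Sections 2 and 3. Since $L\ge1$, Theorem \ref{th1} is the case of Theorem \ref{th3} (1) in which $\mc G$ is trivial.

\begin{proof}[Proof of Theorem \ref{th1} and Theorem \ref{th3} (1)]
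If $(u,v)$ solves \eqref{IS} with parameter $\lambda$ and $t>0$, then $(t^qu,tv)$ solves it with parameter $\lambda t^{1-pq}$, and $R(f(u))$ is unchanged. Since $pq\neq1$, we may therefore take $\lambda=1$ in Proposition \ref{level}. For a nontrivial solution of \eqref{S}, \eqref{ER} gives
\[
J(u,v)=\gamma E=\gamma\,R(f(u))^{-1/\gamma}.
\]
This is a strictly decreasing function of $R(f(u))$, for either sign of $\gamma$. Hence $J$ attains its minimum over the $\mc G$-invariant nodal solutions, and the minimizers are exactly those with $R(f(u))=\Lambda$. By Propositions \ref{unstable} and \ref{crit}, every radial nodal solution has $R(f(u))<\Lambda$. So no minimizer is radial. As noted in Section 1, this means that neither component is radial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Proposition \ref{unstable} provides, in each angular mode $\ell\in\{1,\dots,L\}$, a subspace of $\mc X$ of dimension $N_\ell$ on which $Q$ is negative definite. By Lemma \ref{second} (2) there is also a radial negative direction. Different modes are $Q$-orthogonal, because $u,v$ are radial and $K$ preserves each mode. This proves the first bound.

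Let $pq>1$. It remains to find two radial negative directions. For $(s,t)\in\R^2\setminus\{0\}$, put
\[
h=\sigma_1(s\omega^++t\omega^-),\qquad k=\sigma_2(s\eta^++t\eta^-).
\]
Since $\sigma_1+\sigma_2>1$, both $\sigma_1^2/p=\sigma_1(1-\sigma_1)$ and $\sigma_2^2/q=\sigma_2(1-\sigma_2)$ are smaller than $\sigma_1\sigma_2$. With $c:=c_{+-}+c_{-+}>0$, it follows from \eqref{cij} that
\begin{align*}
\frac{Q(h,k)}{\sigma_1\sigma_2}&<s^2(A^++D^+-2c_{++})+t^2(A^-+D^--2c_{--})+2stc\\
&=-c(s-t)^2\le0.
\end{align*}
This proves the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3} (2)]
Here $\gamma=0$, so (H) holds and \eqref{ER} reads $R(f(u))=\lambda^{-1/(p+1)}$. By Proposition \ref{level}, the smallest $\lambda$ with a nodal solution exists and equals $\Lambda^{-(p+1)}$, where $\mc G$ is taken trivial. The transformation
\[
(u,v)\mapsto\big(t^{-2-\beta}u(tx),\,v(tx)\big)
\]
replaces $\Omega$ by $t^{-1}\Omega$ and multiplies every $\lambda$ by $t^{2+\alpha+p(2+\beta)}$. So we may assume that the smallest value is $\lambda=1$. Every nodal solution of \eqref{S} then has $R(f(u))=\Lambda$, and by Propositions \ref{unstable} and \ref{crit} it is not radial.
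\end{proof}

\begin{proof}[Proof of Theorem \ref{th3} (3)]
We apply Section 2 with $\alpha=\beta=0$, $q=p$, $\mc G$ trivial, and $K$ the inverse of $(-\Delta)^m$ with Dirichlet conditions. By Boggio's formula \cite[Lemma 2.27]{GGS}, after a change of the integration variable, the kernel of $K$ is
\begin{equation}\label{boggio}
G(x,x')=c_{m,N}\int_0^{(1-|x|^2)(1-|x'|^2)}\frac{t^{m-1}\,dt}{(t+|x-x'|^2)^{N/2}},\qquad c_{m,N}>0.
\end{equation}
This gives $(K_1)$. For $1<s<\infty$, the operator $K$ is bounded from $L^s$ to $W^{2m,s}\cap W_0^{m,s}$ \cite[Chapter 2]{GGS}. The assumption on $p$ says that $\gamma<2m/N$, so $(K_2)$ holds with any $\kappa\in(\gamma,2m/N)$. The same estimate with large $s$ gives $|Kw|\le C\|w\|_\infty(1-|x|)^m$. If $0\le w\not\equiv0$, then \eqref{boggio} gives $Kw\geq c_w(1-|x|)^m$ with $c_w>0$. Hence $(K_3)$ holds.

If $u=Kf(v)$ and $v=Kf(u)$, then $w=f(v)-f(u)$ satisfies
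\[
0\le\int_\Omega wKw=\int_\Omega(f(v)-f(u))(u-v),
\]
which forces $u=v$. So \eqref{IS} with $\lambda=1$ is equivalent to \eqref{PH}, and the energy of a solution is $\gamma E/2$. As in the proof of Theorem \ref{th1}, least energy nodal solutions exist and are characterized by $R(f(u))=\Lambda$. It remains to verify the hypothesis of Proposition \ref{crit} for a radial nodal solution $u$.

By Schauder estimates, $u\in C^{2m+1}(\overline\Omega)$. Let $Y:=\sqrt Nx_1/|x|$, so that $u'Y=\sqrt N\partial_{x_1}u$. Choose $c\in\R$ such that $u'(r)-cr(1-r^2)^{m-1}$ and its first $m-1$ derivatives vanish at $r=1$. Changing the sign of $u$, we may assume $c\le0$. The polynomial $r(1-r^2)^{m-1}Y$ has degree $2m-1$, so it is annihilated by $\Delta^m$. Differentiating \eqref{PH} therefore gives
\[
u'Y=K(f'(u)u'Y)+cr(1-r^2)^{m-1}Y.
\]
Let $\Omega_+:=\Omega\cap\{x_1>0\}$, and let $\bar x$ be the reflection of $x$ in $\{x_1=0\}$. On functions odd in $x_1$, the operator $K$ acts in $\Omega_+$ with the kernel $G(x,x')-G(\bar x,x')$, which is positive by \eqref{boggio} (cf. \cite{BGW}). Since $u$ is nodal and $u(1)=0$, the derivative $u'$ takes both signs. Thus $h_0:=f'(u)(u')^+\not\equiv0$, and
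\[
u'Y<K(h_0Y)\quad\text{in }\Omega_+.
\]
Multiplying by $h_0Y$, integrating over $\Omega_+$ and reflecting, we obtain
\[
\int_\Omega f'(u)\big((u')^+\big)^2Y^2<B(h_0Y,h_0Y).
\]
Let $h:=h_0$ where $|u|>\delta$ and $h:=0$ elsewhere. Then $(h,h)\in\mc X$, and $Q(hY,hY)<0$ for small $\delta>0$ by dominated convergence. Proposition \ref{crit} gives $R(f(u))<\Lambda$, so $u$ is not a least energy nodal solution.
\end{proof}

\end{document}
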